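\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ph}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathrm p}
\newcommand{\ddd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{Inhomogeneous Poisson brackets with degenerate higher order part, graded Lie algebras and submanifolds with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

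\begin{document}
\maketitle

\begin{abstract}
We describe the local Poisson brackets $\Ph_1+\Ph_k$, where $\Ph_1$ is a non-degenerate bracket of hydrodynamic type with metric $g$ and $\Ph_k$ is homogeneous of any degree $k\ge 2$. We assume neither that $\Ph_k$ has Darboux coordinates nor that its top coefficient $h$ is non-degenerate. The only assumption is that $g$ is definite on the kernel of $h$, and for $k\ge3$ no weaker condition on the values of $g$ and $h$ suffices. Every such bracket is, in a unique way, the Dirac reduction of the current algebra of a cyclically graded Lie algebra to a coisotropic submanifold of a special kind. For definite $g$ and $k\ge4$ all the brackets are given by one explicit formula in terms of submanifolds with flat normal bundle. In particular, they are constant if $h$ is non-degenerate. The last statement fails for indefinite $g$.

{\bf MSC classes:} 37K05, 37K10, 37K25, 37K30, 53B25
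\end{abstract}

\section{Introduction}

The subject of this paper is best seen on an example. Let $u(x)$ take values in the Euclidean space $\R^n$ without the origin, $n\ge2$, let $\mathbf n=u/|u|$, and let $D$ be the total derivative in $x$. For odd $k\ge5$ consider the operator
\begin{equation}\label{ex0}
\Ph=D+D\circ\mathbf n\circ D^{k-2}\circ\mathbf n^T\circ D .
\end{equation}
It turns out to define a Poisson bracket. Its top coefficient $\mathbf n\mathbf n^T$ has rank one and is not parallel, so no change of coordinates makes $\Ph$ constant. The field $\mathbf n$ is the unit normal of a family of concentric spheres, and any family of parallel hypersurfaces would do as well. We will see that for $k\ge4$ and a Euclidean first order part there are no other brackets, once hypersurfaces are replaced by submanifolds with flat normal bundle.

Let us fix the terminology. All objects are real and smooth, and $\mathrm M^n$ is a ball with coordinates $u^1,\dots,u^n$. A differential polynomial is a polynomial in $u_x,u_{xx},\dots$ whose coefficients are functions of $u$. We give degree $j$ to $u_{x^j}$ and to $D^j$. A homogeneous operator of degree $k$ is
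\begin{equation}\label{hom}
\B^{\alpha\beta}=h^{\alpha\beta}(u)D^k+\sum_{j=1}^k\B_j^{\alpha\beta}D^{k-j},\qquad \deg\B_j^{\alpha\beta}=j .
\end{equation}
We call the tensor $h$ its top coefficient. It may be degenerate or even zero. A skew-adjoint operator $\Ph$ is Hamiltonian if the bracket
$$
\{\mathcal H_1,\mathcal H_2\}=\int\frac{\delta\mathcal H_1}{\delta u^\alpha}\,\Ph^{\alpha\beta}\,\frac{\delta\mathcal H_2}{\delta u^\beta}\,\ddd x
$$
of local functionals on the loop space satisfies the Jacobi identity. By the theorem of Dubrovin and Novikov \cite{dn}, a Hamiltonian operator of degree one with non-degenerate top coefficient $g$ is determined by $g$: the metric $g$ is flat, and in flat coordinates the operator is $g^{\alpha\beta}D$. We denote it by $\A_g$. Our object is the inhomogeneous operator
\begin{equation}\label{sp}
\Ph=\A_g+\B,
\end{equation}
where $\B$ is a skew-adjoint operator \eqref{hom} and $k\ge2$. The Jacobi identity splits by degree, so $\Ph$ is Hamiltonian exactly when $\B$ is Hamiltonian and compatible with $\A_g$. Pairs of this type govern the Harry Dym, Hunter--Saxton and WDVV equations.

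Konyaev \cite[Theorem 2.2]{kon} described the brackets \eqref{sp} under three assumptions: $k$ is odd, $\det h\ne0$, and $\B$ is a Darboux operator, that is, $\B=hD^k$ with constant $h$ in some coordinates. For $k\ge5$ the bracket is then constant. For $k=3$ it is a linear bracket of Balinskii--Novikov type \cite{bn}, given by a Frobenius triple (see also \cite{bkm}; according to \cite{kon}, this case was found independently by Lorenzoni and Vitolo). Darboux operators with $k=2$ were treated in \cite{lv}, and constant, possibly degenerate, terms compatible with a linear first order bracket in \cite{str}.

For $k=2,3$ and $\det h\neq0$ the Darboux assumption was removed in \cite{lsv} for two components, and by Lorenzoni, Opanasenko and Vitolo \cite{lov1,lov2} in general. The latter papers reduce compatibility to algebraic equations. They also allow a non-local first order part, which we do not consider. The structure of a single homogeneous operator of arbitrary degree was studied in \cite{cc,cv}, again for $\det h\ne0$.

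Here all three assumptions of \cite{kon} are removed. We only require $g$ to be definite on $\ker h$. This condition is empty if $\det h\neq0$. It is also empty if $g$ is definite, so in the Riemannian case we assume nothing about $\B$. Degenerate $h$ is the main difficulty, and it is here that functional parameters appear.

Section \ref{main} contains the statements and two examples. Theorem \ref{t1} constructs brackets \eqref{sp} from graded Lie algebras. It is a Dirac reduction of a current algebra in the spirit of Drinfeld and Sokolov \cite{ds} (see also \cite{dskv}). Theorem \ref{t2}, the main result, says that the construction gives all the brackets. Theorem \ref{t3} makes the answer explicit for definite $g$, and Theorem \ref{t4} shows that the definiteness assumptions are needed. The proofs occupy Sections \ref{proof1}--\ref{proof4}, and the Lie-theoretic facts are proved in the Appendix.

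Several of our tools are borrowed. These are the Lie bracket of one-forms defined by a Hamiltonian operator \cite{dorf}, formal diagonalization and canonical densities from the symmetry approach \cite{msy}, the symbolic calculus of \cite{gd}, and the filtration by the number of differentiated variables, as used in \cite{cc,cv}.

\section{Main results of the paper}\label{main}

Fix $k\ge2$. A \emph{graded triple} consists of the following data:
\begin{enumerate}
\item a finite-dimensional real Lie algebra $\g=\bigoplus\g_j$, graded by $j\in\mathbb Z/(k-1)\mathbb Z$ (we call $j$ the weight);
\item a non-degenerate invariant symmetric form $\la\,,\ra$ such that $\la\g_i,\g_j\ra=0$ unless $i+j\equiv2$;
\item a skew-symmetric derivation $J_0$ such that $J_0\g_j\subset\g_{j+1}$.
\end{enumerate}
For $u\in\g$ put $J_u=J_0+\ad u$. Let $\Sigma\subset\g_1$ be an $n$-dimensional submanifold through the origin, with normal spaces $U_u=\g_1\cap(T_u\Sigma)^\perp$. We call $\Sigma$ a \emph{null slice} if
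\begin{itemize}
\item[(S1)] $\g=T_u\Sigma\oplus\im J_u=\ker J_u\oplus\im J_u$ for all $u\in\Sigma$;
\item[(S2)] the derivatives of every normal vector field are tangent to $\Sigma$.
\end{itemize}
Multiplying a normal field by a function, we see from (S2) that $U_u\subset T_u\Sigma$.

Orthogonal complements in (S1) give $\g=(T_u\Sigma)^\perp\oplus\ker J_u$. Hence there are three linear maps, depending smoothly on $u\in\Sigma$:
\begin{itemize}
\item the projection $\pi:\g\to T_u\Sigma$ along $\im J_u$;
\item the map $\iota:T^*_u\Sigma\to\ker J_u$, inverse to the restriction $a\mapsto\la a,\cdot\ra|_{T_u\Sigma}$;
\item the map $K:\g\to(T_u\Sigma)^\perp$, defined by $J_uK=\pi-1$.
\end{itemize}

\begin{Theorem}\label{t1}
For every null slice $\Sigma$ the formula
\begin{equation}\label{model}
\Ph_\Sigma=\pi\,D\,\iota+D\,(KD)^{k-1}\iota
\end{equation}
defines a Hamiltonian operator on $\Sigma$ of the form \eqref{sp}, with $g(\xi,\eta)=\la\iota\xi,\iota\eta\ra$. The rank of $h$ equals the codimension of $\Sigma$ in $\g_1$, and $g$ is non-degenerate on $\ker h$.
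\end{Theorem}

The converse is our main result. A form on the zero space counts as definite.

\begin{Theorem}\label{t2}
Let $\B$ be any skew-adjoint homogeneous operator of degree $k\ge2$ with top coefficient $h$. Suppose that at a point $\p$ the metric $g$ is definite on $\ker h\subset T^*_\p\mathrm M^n$. Then $\A_g+\B$ is Hamiltonian near $\p$ if and only if a diffeomorphism of a neighbourhood of $\p$ onto a null slice $\Sigma$, sending $\p$ to $0$, transforms it into $\Ph_\Sigma$.

The graded triple and the germ of $\Sigma$ are unique up to isomorphism. The rank of $h$ is constant near $\p$.
\end{Theorem}

\begin{Remark}\label{r1}
If $\det h\ne0$, then $U_u=T_u\Sigma$, and (S2) says that this space does not depend on $u$. So $\Sigma$ is an open part of an isotropic subspace of half the dimension of $\g_1$, and the bracket is given by finitely many constants. For $k\ge4$ the Lie algebra $\g$ is solvable, whatever the rank of $h$ (Proposition \ref{p1}). $\blacksquare$
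\end{Remark}

Now let $g$ be definite. Changing the sign of $\Ph$, we may take it positive. Recall that a submanifold $\Gamma\subset\R^n$ of codimension $r$ has flat normal bundle if locally it has an orthonormal normal frame $\mathbf n_1,\dots,\mathbf n_r$ whose derivatives are tangent to $\Gamma$. We extend this frame to a neighbourhood of $\Gamma$ by making it constant on the affine normal spaces. The cases $r=0$ and $r=n$ (a point) are allowed.

\begin{Theorem}\label{t3}
Let $g$ be positive definite, and let $\B$ be any skew-adjoint homogeneous operator of degree $k$. Then $\A_g+\B$ is Hamiltonian near $\p$ if and only if the following holds.
\begin{itemize}
\item[$k\ge4$:] In Euclidean coordinates of $g$ one has
\begin{equation}\label{flat}
\A_g+\B=D+\sum_{a,b=1}^r c_{ab}\,D\circ\mathbf n_a\circ D^{k-2}\circ\mathbf n_b^T\circ D .
\end{equation}
Here $\mathbf n_a$ is the frame of a submanifold $\Gamma\ni\p$ with flat normal bundle, and $c$ is a constant non-degenerate matrix with $c^T=(-1)^{k-1}c$.
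\item[$k=2,3$:] $\A_g+\B=\Ph_\Sigma$ for a null slice $\Sigma$ in a direct sum of an abelian Lie algebra and several (possibly no) copies of $\mathfrak{sl}_2(\R)$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{cor1}
Let $g$ be definite and $\A_g+\B$ Hamiltonian.
\begin{enumerate}
\item If $h(\p)=0$, then $\B=0$ near $\p$.
\item If $k\ge4$ and $\det h(\p)\ne0$, then near $\p$, in flat coordinates of $g$, one has $\B=hD^k$ with constant $h$.
\end{enumerate}
\end{Corollary}

Thus for definite $g$ and $k\ge4$ the Darboux property, assumed in \cite{kon}, follows from compatibility.

\begin{Remark}
Submanifolds with flat normal bundle also appear in Ferapontov's theory \cite{fer}. There the bracket lives on the submanifold, has order one and is non-local. The bracket \eqref{flat} lives on the ambient space and is local. The operator \eqref{ex0} corresponds to a sphere. $\blacksquare$
\end{Remark}

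One would like to drop definiteness from Theorem \ref{t2} and Corollary \ref{cor1}. This is impossible.

\begin{Theorem}\label{t4}
Let $g$ and $h$ be bilinear forms on $T^*_\p\mathrm M^n$, where $g$ is symmetric and non-degenerate and $h^T=(-1)^{k-1}h$.
\begin{enumerate}
\item If $k\ge3$ and $g$ is not definite on $\ker h$, then some Hamiltonian operator \eqref{sp} with these values of $g,h$ at $\p$ is not of the form $\Ph_\Sigma$.
\item If $k\ge4$, $\det h\ne0$ and $g$ is indefinite, then some Hamiltonian operator \eqref{sp} with these values of $g,h$ at $\p$ is not constant in any coordinates near $\p$.
\end{enumerate}
\end{Theorem}

We do not classify the brackets for which $\ker h$ contains a non-zero isotropic covector, and we do not claim the first statement for $k=2$.

\subsection{Example I: Frobenius triples}

Let $k=3$, and let $(\mathfrak a,\star)$ be a commutative associative algebra with non-degenerate invariant symmetric forms $b$ and $h$. Put $\beta=-2h$ and define $T$ by $b=\beta(T\,\cdot\,,\cdot)$. Then $T$ commutes with all multiplications. Let $E,H,F$ be the standard basis of $\mathfrak{sl}_2(\R)$. Take $\g=\mathfrak{sl}_2(\R)\otimes\mathfrak a$ with the product of the trace form and $\beta$, and put
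$$
\g_0=H\otimes\mathfrak a,\quad \g_1=E\otimes\mathfrak a+F\otimes\mathfrak a,\quad J_0=\ad E\otimes1+\ad F\otimes T,\quad \Sigma=F\otimes\mathfrak a .
$$
Near the origin $\Sigma$ is a null slice. With $W\xi=T\xi+u\star\xi$, the lift from Lemma \ref{lift} below is $\hat\xi=E\otimes\xi+\frac12H\otimes\xi_x+F\otimes(W\xi-\frac12\xi_{xx})$, and
$$
\beta(\eta,\Ph_\Sigma\xi)=h(\eta,\xi_{xxx})+2b(\eta,\xi_x)+2\beta(u,\eta\star\xi_x)+\beta(u_x,\eta\star\xi).
$$
This is the normal form of \cite{kon} for $k=3$.

\subsection{Example II: Null hypersurfaces in Minkowski space}

Let $k=3$ and $\g=\mathfrak{sl}_2(\R)\oplus\R^{n-1}$, with the sum of the trace form and the Euclidean form. Put $\g_0=\R H$, $\g_1=H^\perp$ and $J_0=\ad(E+F)$. Then $\g_1$ is a Minkowski space of dimension $n+1$. In codimension one, (S2) just says that the normal is isotropic. The line $\g_1\cap\im J_0=\R(E-F)$ is timelike, so it is transversal to every null hyperplane. Hence every null hypersurface through the origin is locally a null slice. For $n=1$ we get the Harry Dym bracket. For $n>1$ we get brackets with $\operatorname{rank}h=1$ that depend on an arbitrary function of $n-1$ variables.

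\section{Proof of Theorem \ref{t1}}\label{proof1}

We omit the index $u$ where possible. The space $\im J$ is graded and complementary to a subspace of $\g_1$. Hence it contains every $\g_j$ with $j\not\equiv1$. It follows that $\pi$ vanishes on these $\g_j$, that $\ker J=(\im J)^\perp\subset\g_1$, and that $K$ lowers the weight by one.

\begin{Lemma}\label{lift}
Let $\xi(x)$ be a covector field along a curve $u(x)$ in $\Sigma$. There is exactly one $\g$-valued function $\hat\xi(x)$ which restricts to $\xi$ on $T\Sigma$ and satisfies $(D+J)\hat\xi\in T\Sigma$. One has
$$
\hat\xi=\sum_{j=0}^{k-1}(KD)^j\iota\xi,\qquad (D+J)\hat\xi=\Ph_\Sigma\xi .
$$
\end{Lemma}
\begin{proof}
The sum restricts to $\xi$, because $K$ takes values in $(T\Sigma)^\perp$. From $J\iota=0$ and $JK=\pi-1$ we get
$$
(D+J)\hat\xi=\sum_{j=0}^{k-2}\pi D(KD)^j\iota\xi+D(KD)^{k-1}\iota\xi .
$$
The function $(KD)^j\iota\xi$ has weight $1-j$, so only the term $j=0$ of the sum survives. For $j=k-1$ this function takes values in $U$, so the last term is tangent by (S2).

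The difference $\delta$ of two lifts takes values in $(T\Sigma)^\perp$, where $KJ=-1$. Since $K$ vanishes on $T\Sigma$, we have $\delta=KD\delta$. On $(T\Sigma)^\perp$-valued functions $KD$ lowers the weight by one, and it kills those of weight $1$ by (S2). Hence $\delta=(KD)^{k-1}\delta=0$.
\end{proof}

The operator $D+J_u$, $u\in\g$, is Hamiltonian on the loops in $\g$. Indeed, it defines the Lie--Poisson bracket of the loop algebra, shifted by the cocycle $\int\la a,(D+J_0)b\ra\,\ddd x$.

Choose local coordinates $(u,y)$ on $\g$ with $\Sigma=\{y=0\}$. For a local functional $\mathcal H$ on $\Sigma$ put $\hat{\mathcal H}=\mathcal H+\int y^af_a\,\ddd x$, where $f_a$ are the $\ddd y^a$-components of the lift of $\delta\mathcal H/\delta u$. On loops in $\Sigma$ the variational derivative of $\hat{\mathcal H}$ equals this lift. So the Hamiltonian vector field of $\hat{\mathcal H}$ is tangent to the loop space of $\Sigma$, and there it equals $\Ph_\Sigma\,\delta\mathcal H/\delta u$. Therefore
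$$
\{\mathcal H_1,\mathcal H_2\}=\{\hat{\mathcal H}_1,\hat{\mathcal H}_2\}\big|_\Sigma,\qquad
\{\{\mathcal H_1,\mathcal H_2\},\mathcal H_3\}=\{\{\hat{\mathcal H}_1,\hat{\mathcal H}_2\},\hat{\mathcal H}_3\}\big|_\Sigma ,
$$
and $\Ph_\Sigma$ is Hamiltonian.

The two terms of \eqref{model} have degrees $1$ and $k$. The top coefficient of the first is $\la\iota\xi,\pi\iota\eta\ra=\la\iota\xi,\iota\eta\ra$. It is non-degenerate because $\ker J\cap\im J=0$. The top coefficient of the second is $h=K^{k-1}\iota$. We have $\ker K=T\Sigma$ and $\ker J+T\Sigma\supset\ker J+U=\g_1$, so the rank of $K\iota$ is $\operatorname{codim}\Sigma$. As $K$ is injective on $\g_j$ for $j\not\equiv1$, we get $\ker h=\{\xi:\iota\xi\in T\Sigma\}$ and $\im h=U$.

Finally, let $\xi\in\ker h$ be $g$-orthogonal to $\ker h$. Then $\iota\xi=\pi\iota\xi$ lies in $\im h=U$, and $U\cap\ker J=0$ gives $\xi=0$. The theorem is proved.

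\section{Proof of Theorem \ref{t2}}\label{proof2}

Sufficiency is Theorem \ref{t1}. So let $\Ph=\A_g+\B$ be Hamiltonian. We will build a null slice from the behaviour of $\Ph$ at constant loops, and show that this behaviour determines $\Ph$.

Take flat coordinates $u\in V=\R^n$ of $g$, and identify vectors and covectors by $g=(\,,)$. Then $\A_g=D$, and $h(u)$ is an endomorphism of $V$ with $h^*=(-1)^{k-1}h$. Our assumption says that $\ker h$ has no non-zero isotropic vectors. This is an open condition, so we may assume it on the whole ball. Then at each point there is an orthogonal decomposition
$$
V=V_+\oplus V_0,\qquad V_+=\im h,\quad V_0=\ker h,
$$
and $h$ is invertible on $V_+$. We write $v=v_++v_0$ accordingly.

Let $\B'[v]$ be the derivative of the coefficients of $\B$ in the direction $v$. Put
$$
L_\xi v=\B'[v]\xi,\qquad \xi*\eta=L_\xi^*\eta .
$$
For $V$-valued functions $\xi,\eta$ of $x$, the product $\xi*\eta=-\eta*\xi$ is the variational derivative of $\int(\eta,\B\xi)\,\ddd x$. The Jacobi identity (see \cite[Section 7.1]{olver}), split by degree, says that
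\begin{equation}\label{cyc}
\sum_{\text{cyclic in }\xi,\eta,\zeta}\ \int(\zeta,\B'[\Q\xi]\eta)\,\ddd x=0\qquad\text{for }\Q=D\text{ and }\Q=\B .
\end{equation}
Equivalently,
\begin{equation}\label{jac}
\B'[\Q\xi]\eta-\B'[\Q\eta]\xi=\Q(\xi*\eta),\qquad\text{that is,}\qquad \B'[\Q\xi]=L_\xi\Q+\Q L_\xi^* .
\end{equation}
These are differential identities, so they hold for all smooth functions on $\R$. They also hold for $\Q=\Ph$.

\medskip
\textbf{Step 1: Lie algebras at constant loops.} At a constant loop $u$ the operator $\Ph$ becomes $P=D+h(u)D^k$, and $*$ becomes a bidifferential operator with constant coefficients, homogeneous of order $k$. Consider the spaces of functions $\xi:\R\to V$
$$
\g(u)=\{\xi: P\xi=0\},\qquad \mathfrak e(u)=\{\xi: P\xi\text{ is constant}\}.
$$
For $\xi\in\g(u)$ the component $\xi_0$ is constant, and $\xi_+$ is determined by the arbitrary Cauchy data $\xi_+(0),\dots,\xi_+^{(k-1)}(0)$. We give weight $j$ to a power series in $x$ whose exponents are all congruent to $1-j$ modulo $k-1$. Both $D$ and $P$ raise the weight by one, and weights add under $*$. In particular $\g(u)=\bigoplus\g_j(u)$. The symmetric expression
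\begin{equation}\label{form}
\la\eta,\zeta\ra=(\eta,\zeta)+\sum_{j=0}^{k-1}(-1)^j\big(\eta^{(j)},h\zeta^{(k-1-j)}\big)
\quad\text{satisfies}\quad D\la\eta,\zeta\ra=(P\eta,\zeta)+(\eta,P\zeta).
\end{equation}
So it defines a bilinear form on $\g(u)$, for which $D$ is skew-symmetric. Evaluating at $x=0$, we see that it pairs $\g_j(u)$ with $\g_{2-j}(u)$. It is non-degenerate: on $V_0$ it equals $g$, and on the Cauchy data of $\xi_+$ its matrix is block antitriangular, with $\pm h|_{V_+}$ on the antidiagonal.

Where the rank of $h$ is constant, $\g(u)$ and $\mathfrak e(u)$ form smooth vector bundles $\g(\cdot)\subset\mathfrak e(\cdot)$. For a section $\xi$ of $\mathfrak e(\cdot)$ we regard $P\xi$ as a vector field on the ball. With $\partial_v$ the derivative in the parameter $u$, put
\begin{equation}\label{br}
[\xi,\eta]=\xi*\eta+\partial_{P\xi}\eta-\partial_{P\eta}\xi .
\end{equation}

\begin{Lemma}\label{alg}
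Formula \eqref{br} is a Lie bracket on the sections of $\mathfrak e(\cdot)$, the operator $D$ is its derivation, and $P[\xi,\eta]$ is the commutator of the vector fields $P\xi$ and $P\eta$. For sections $\eta,\zeta$ of $\g(\cdot)$ one has
\begin{equation}\label{inv}
\partial_{P\xi}\la\eta,\zeta\ra=\la[\xi,\eta],\zeta\ra+\la\eta,[\xi,\zeta]\ra .
\end{equation}
In particular, $\g(u)$ with the bracket $*$, the form \eqref{form} and the derivation $-D$ is a graded triple.
\end{Lemma}
\begin{proof}
At a constant loop, \eqref{jac} gives $P(\xi*\eta)=(\partial_{P\xi}P)\eta-(\partial_{P\eta}P)\xi$. Hence $P[\xi,\eta]=\partial_{P\xi}(P\eta)-\partial_{P\eta}(P\xi)$. The operator $D$ is a derivation of $*$, and $PD\xi=0$, so $D$ is a derivation of \eqref{br}.

For fixed functions $\xi,\eta,\zeta$, identity \eqref{cyc} reads $\sum_{\rm cyc}\int(\Ph\zeta,\xi*\eta)\,\ddd x=0$. The linearization $(\xi*\eta)'$ is self-adjoint, because $\xi*\eta$ is a variational derivative. So the variational derivative of the identity is
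$$
\sum_{\rm cyc}\big(\zeta*(\xi*\eta)+(\xi*\eta)'[\Ph\zeta]\big)=0 .
$$
At a constant loop, the left side is the part of $\sum_{\rm cyc}[\zeta,[\xi,\eta]]$ in which the sections are not differentiated in $u$. The terms of the form $\zeta*\partial_{P\xi}\eta$ cancel in pairs by skew-symmetry. The remaining terms cancel by the formula for $P[\xi,\eta]$.

To prove \eqref{inv}, put $v=P\xi$ and $L=L_\xi$, so that $\partial_vP=LP+PL^*$. For arbitrary fixed functions $\eta,\zeta$ let $\Delta=\la L^*\eta,\zeta\ra+\la\eta,L^*\zeta\ra-\partial_v\la\eta,\zeta\ra$. By \eqref{form},
$$
D\Delta=(L^*\eta,P\zeta)-(\eta,LP\zeta)+(P\eta,L^*\zeta)-(LP\eta,\zeta).
$$
The right side is the total derivative of a bidifferential expression, every term of which contains $P\eta$ or $P\zeta$. Since $D$ is injective on bidifferential expressions, $\Delta$ vanishes on $\g(u)$. This is \eqref{inv}.
\end{proof}

\begin{Lemma}\label{rank}
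The rank of $h$ is constant on the ball.
\end{Lemma}
\begin{proof}
Let $\mathcal O$ be the open set where the rank takes its maximal value $r$. Consider a segment $u_0+tv$ in the ball, with $u_0\in\mathcal O$. The function $xv$ is a section of $\mathfrak e(\cdot)$ with $P(xv)=v$. So, while the segment stays in $\mathcal O$, the map $\eta\mapsto[xv,\eta]$ is a connection on $\g(\cdot)$ along it, which preserves the bracket. The constant function $v$ is parallel, because $k\ge2$ gives $(xv)*v=0$. Moreover $[xv,D\eta]-D[xv,\eta]=-[v,\eta]$.

Hence in a parallel frame the matrix of $D$ is affine in $t$, and its eigenvalues are bounded. Each non-zero eigenvalue $\lambda$ of $h$ gives an eigenvalue $z$ of $D$ with $\lambda z^{k-1}=-1$. So the $r$ non-zero eigenvalues of $h$ stay away from zero, and the segment cannot leave $\mathcal O$.
\end{proof}

\textbf{Step 2: An estimate of orders.} This is the step that needs definiteness. We use formal matrix pseudo-differential operators $\sum_{j\le j_0}a_jD^j$, whose coefficients are differential polynomials and may depend on $x$. Put $R=\B D^{-1}=hD^{k-1}+\dots$. Let $S_0(u)$ be a matrix whose columns are a basis of $V_+$ followed by an orthonormal basis of $V_0$ (for $g$ or $-g$). There is an operator
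$$
S=S_0(1+S_1D^{-1})(1+S_2D^{-2})\cdots\qquad\text{such that}\qquad \tilde R=S^{-1}RS=R_+\oplus R_0
$$
is block diagonal. Indeed, conjugation by $1+S_jD^{-j}$ adds $[S_0^{-1}hS_0,S_j]$ to the coefficient of $D^{k-1-j}$ and preserves the higher ones. So a unique block off-diagonal $S_j$ removes the off-diagonal part of this coefficient, and $S_j$ is homogeneous of degree $j$.

The block $R_+$ has order $k-1$ and an invertible leading coefficient, while $\ord R_0\le k-2$. Comparing orders, we see that
\begin{equation}\label{diag}
W\text{ is block diagonal whenever }\tilde RW-W\tilde R\text{ or }\tilde RW-W\tilde R^*\text{ is.}
\end{equation}
We write $W^{00}$ for the block of $W$ corresponding to $V_0$.

\begin{Lemma}\label{order}
For every $\xi$ the operator $(S^{-1}L_\xi S)^{00}$ has order at most one.
\end{Lemma}
\begin{proof}
\emph{(a) A flat connection.} Let $X_\xi$ and $Y_\xi$ be the evolutionary derivations given by $u_t=D\xi$ and $u_t=\B\xi$. They act on the coefficients of operators. Define
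$$
Z_\xi W=Y_\xi(W)-L_\xi W-RX_\xi(W).
$$
We claim that for functions $\xi,\eta$ of $x$
\begin{equation}\label{Z}
Z_\xi(RW)=RZ_\xi W,\qquad [Z_\xi,Z_\eta]=Z_{\xi*\eta}.
\end{equation}
Eliminating $L_\xi^*$ from the two identities \eqref{jac} gives $Y_\xi(R)-RX_\xi(R)=[L_\xi,R]$, which is the first claim. Now linearize \eqref{jac} in $u$. With $H=(\xi*\eta)'$ we get
$$
X_\xi(L_\eta)-X_\eta(L_\xi)=DH,\qquad Y_\xi(L_\eta)-Y_\eta(L_\xi)-[L_\xi,L_\eta]=L_{\xi*\eta}+\B H .
$$
Put $\mathcal Y_\xi=Y_\xi-L_\xi$. Together with \eqref{jac}, these equations say that
$$
[X_\xi,\mathcal Y_\eta]+[\mathcal Y_\xi,X_\eta]=X_{\xi*\eta}-DH,\qquad [\mathcal Y_\xi,\mathcal Y_\eta]=\mathcal Y_{\xi*\eta}-\B H .
$$
By the first claim and $[X_\xi,X_\eta]=0$, we have $[Z_\xi,Z_\eta]=[\mathcal Y_\xi,\mathcal Y_\eta]-R([X_\xi,\mathcal Y_\eta]+[\mathcal Y_\xi,X_\eta])$. The terms with $H$ cancel, since $RD=\B$. This proves \eqref{Z}.

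We have $S^{-1}Z_\xi(SW)=Y_\xi(W)-\tilde RX_\xi(W)-\tilde\Omega_\xi W$, where
$$
\tilde\Omega_\xi=S^{-1}L_\xi S-S^{-1}Y_\xi(S)+\tilde RS^{-1}X_\xi(S).
$$
The first identity \eqref{Z} gives $[\tilde\Omega_\xi,\tilde R]=Y_\xi(\tilde R)-\tilde RX_\xi(\tilde R)$, so $\tilde\Omega_\xi$ is block diagonal by \eqref{diag}. For its block $\Omega_\xi=\tilde\Omega_\xi^{00}$ the identities \eqref{Z} become
\begin{align}
[\Omega_\xi,R_0]&=Y_\xi(R_0)-R_0X_\xi(R_0),\label{e1}\\
[\Omega_\xi,\Omega_\eta]&=Y_\xi(\Omega_\eta)-Y_\eta(\Omega_\xi)-R_0\big(X_\xi(\Omega_\eta)-X_\eta(\Omega_\xi)\big)-\Omega_{\xi*\eta}.\label{e2}
\end{align}
Put $q=\max(0,\ord R_0)$. The operators $\Omega_\xi$ and $(S^{-1}L_\xi S)^{00}$ differ by an operator of order at most $q$. So it is enough to prove that $\ord\Omega_\xi\le q+1$ and $q=0$.

\emph{(b) Symmetry of leading coefficients.} The operators $G=S^{-1}D(S^*)^{-1}$ and $\tilde RG=S^{-1}\B(S^*)^{-1}$ are skew-adjoint, so $\tilde RG=G\tilde R^*$. By \eqref{diag}, $G$ is block diagonal, and $G^{00}=\pm D+\dots$ by the choice of $S_0$. Hence the leading coefficient of $R_0$ is a real symmetric or skew-symmetric matrix. Next, \eqref{jac} with $\Q=D$ gives
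$$
(S^{-1}L_\xi S)G+G(S^{-1}L_\xi S)^*=\big(X_\xi(\tilde R)+[S^{-1}X_\xi(S),\tilde R]\big)G .
$$
So $\Omega_\xi G^{00}+G^{00}\Omega_\xi^*$ has order at most $q+1$. If $\ord\Omega_\xi>q$, the leading coefficient of $\Omega_\xi$ is therefore also symmetric or skew-symmetric.

\emph{(c) The order of $\Omega_\xi$.} The coefficients of $\Omega_\xi$ are linear differential expressions in $\xi$. Write $\Omega_\xi=\sigma_\xi D^m+\tau_\xi D^{m-1}+\dots$, where $\sigma_\xi=\sum_{j\le l}\sigma_j(\xi^{(j)})$ and $\sigma=\sigma_l(e)\ne0$ for some $e\in V$. Suppose that $m\ge q+2$. The right side of \eqref{e2} has order at most $m+q<2m-1$. The trace of the coefficient of $D^{2m-1}$ on the left is
$$
m\tr(\sigma_\xi D\sigma_\eta-\sigma_\eta D\sigma_\xi).
$$
Take $\xi=ex^l/l!$ and $\eta=ex^{l+1}/(l+1)!$. At $x=0$ we have $\sigma_\xi=D\sigma_\eta=\sigma$ and $\sigma_\eta=0$. So $\tr\sigma^2=0$, which contradicts (b). Thus $\ord\Omega_\xi\le q+1$.

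\emph{(d) The order of $R_0$.} Suppose that $q\ge1$. Write $R_0=aD^q+a_1D^{q-1}+\dots$ and $\Omega_\xi=\sigma D^{q+1}+\tau D^q+\dots$, where now $\sigma$ may vanish. The matrix $a\ne0$ is homogeneous of degree $k-1-q\ge1$. The coefficients of $D^{2q+1}$ and $D^{2q}$ in \eqref{e1} give
$$
[\sigma,a]=0,\qquad (q+1)\sigma Da-qaD\sigma+[\sigma,a_1]+[\tau,a]=-aX_\xi(a).
$$
By (b), $a$ is diagonalizable over $\mathbb C$. On some open set of the jet space it has a smooth eigenvalue $\lambda\ne0$ of constant multiplicity $\mu$. The spectral projector $\Pi$ of $\lambda$ commutes with $\sigma$, so $\tr(\sigma D\Pi)=0$. Multiply the second equation by $\Pi$ and take the trace. With $f=\tr(\Pi\sigma)$ we obtain $(q+1)fD\lambda-q\lambda Df=-\mu\lambda X_\xi(\lambda)$. For a local branch $\rho=\lambda^{-1/q}$ this means that
$$
\mu X_\xi(\rho)=-D(f\rho/\lambda).
$$
Here $f$ is a linear differential expression in the arbitrary function $\xi$. Integration by parts gives $D(\delta\rho/\delta u)=0$, so $\delta\rho/\delta u$ is constant.

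Let $u_{x^l}$ be the highest derivative on which $\rho$ depends. We have $l\ge1$, since $\lambda$ has positive degree. The coefficient of $u_{x^{2l}}$ in $\delta\rho/\delta u$ is, up to sign, the Hessian of $\rho$ in $u_{x^l}$. So $\rho$ is affine in $u_{x^l}$. On an interval of a suitable line in these variables we get $\lambda=(\alpha+\beta t)^{-q}$ with $\beta\neq0$. But $\lambda$ is a root of the characteristic polynomial of $a$, which is monic with coefficients polynomial in $t$. A rational root of such a polynomial has no poles. This contradiction gives $q=0$.
\end{proof}

\textbf{Step 3: Symbols.} Fix a point $u$. Let $\Cc$ be a skew-adjoint operator of degree $k$ whose coefficients are homogeneous polynomials of degree $N-2\ge1$, in the ordinary sense, in variables $v,v_x,v_{xx},\dots\in V$. We call $\Cc$ \emph{admissible} if
\begin{itemize}
\item identity \eqref{cyc} holds with $\Cc'$ in place of $\B'$, for $\Q=D$ and $\Q=h(u)D^k$;
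\item for every $\xi$ the $V_0$-block of the operator $w\mapsto\Cc'[w]\xi$ has order at most one.
\end{itemize}
Take $N$ functions $w_ae^{z_ax}$ with $w_a\in V\otimes\mathbb C$ and $z_1+\dots+z_N=0$. For $a\ne b$ let
$$
c_{ab}=\big(w_ae^{z_ax},\,\Cc\,w_be^{z_bx}\big),
$$
where the coefficients of $\Cc$ are polarized and evaluated on the other $N-2$ functions. The symbols $c_{ab}=-c_{ba}$ are multilinear in the $w$'s and are forms of degree $k$ on the hyperplane $\sum z_a=0$. Let $h_a$ denote the substitution $w_a\mapsto hw_a$, and let $\partial_a=\partial/\partial z_a$. For distinct $a,b,d$, admissibility gives
\begin{equation}\label{sym}
\begin{gathered}
z_ac_{bd}+z_bc_{da}+z_dc_{ab}=0,\qquad z_a^kh_ac_{bd}+z_b^kh_bc_{da}+z_d^kh_dc_{ab}=0,\\
(\partial_a-\partial_b)^2c_{ad}=0\quad\text{if }w_a,w_b\in V_0 .
\end{gathered}
\end{equation}

\begin{Lemma}\label{poly}
Let scalar forms $c_{ab}=-c_{ba}$ of degree $k$ satisfy \eqref{sym} with numbers $\lambda_a\in\mathbb C$ in place of $h_a$, the third equation being imposed when $\lambda_a=\lambda_b=0$.
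\begin{enumerate}
\item If all $\lambda_a$ vanish and each $c_{ab}$ is divisible by all $z_d$ with $d\ne a,b$, then all $c_{ab}$ vanish.
\item If only $\lambda_1$ is non-zero, then $c_{ab}=0$ and $c_{1a}=\gamma z_1^{k-1}z_a$ for $a,b\ge2$, with one constant $\gamma$.
\item Let $\lambda_1\lambda_2\ne0$. If $N=3$, assume also that all $c_{ab}$ vanish at the common zeros of the polynomials $z_d+\lambda_dz_d^k$, $d=1,2,3$. Then all $c_{ab}$ vanish.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. In the coordinates $z_2,\dots,z_N$, the form $c_{12}$ has degree at most one in each of $z_3,\dots,z_N$. So it is a multiple of $z_2^jz_3\cdots z_N$. In the same way it is a multiple of $z_1^jz_3\cdots z_N$. Hence $c_{12}=0$ or $j=0$. Thus $c_{ab}=\gamma_{ab}\prod_{d\ne a,b}z_d$ with constant $\gamma_{ab}$. The first equation gives $\gamma_{bd}z_a^2+\gamma_{da}z_b^2+\gamma_{ab}z_d^2=0$, and these three squares are linearly independent even for $N=3$.

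2. The second equation gives $c_{ab}=0$ for $a,b\ge2$. Then the first gives $c_{1a}=Fz_a$ with one function $F$, which is a polynomial because $z_2$ and $z_3$ are coprime. By the third equation, $(\partial_a-\partial_b)F=0$ for $a,b\ge2$. So $F$ depends only on $z_1$.

3. Put $\omega_a=\lambda_az_a^{k-1}$ and $y_{ab}=c_{ab}/(z_az_b)$. The first two equations give $y_{ab}=y_{a1}-y_{b1}$ and $(\omega_2-\omega_1)y_{a1}=(\omega_a-\omega_1)y_{21}$. Hence
$$
c_{ab}=\varphi\,p_{ab},\qquad p_{ab}=z_az_b(\omega_a-\omega_b),
$$
with one rational function $\varphi$, homogeneous of degree $-1$. Suppose $\varphi\ne0$. Then its denominator is non-constant and divides the non-zero forms $p_{12},p_{13},p_{23}$. For $N\ge4$ this is impossible, since $z_1,z_2,z_3$ are independent and each of them is absent from one of these forms.

Let $N=3$, and let $z^0\ne0$ be a zero of the denominator. At most one coordinate of $z^0$ vanishes. The numbers $\omega_a(z^0)$ with $z_a^0\ne0$ are equal, and so they are non-zero. Rescale $z^0$ to make them $-1$. By assumption all $c_{ab}$ then vanish at $z^0$, so $z^0$ is a multiple zero of each binary form $p_{ab}=c_{ab}/\varphi$. However, if $z_d^0=0$, then $z^0$ is a simple zero of $p_{ad}$. If no coordinate vanishes, it is a simple zero of $p_{12}$. Hence $\varphi=0$.
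\end{proof}

\begin{Lemma}\label{prod}
At every constant loop the following holds.
\begin{enumerate}
\item If $\xi$ and $\eta$ take values in $V_0$, then $\xi*\eta=0$.
\item Let $v\in V_0$ and $y\in V_+$. The number $\big(w,(xv)*(x^{k-1}y)\big)$ is zero for $w\in V_+$, and is symmetric in $v,w$ for $w\in V_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
At a constant loop $S=S_0$. So $\Cc=\B'[v]$ is admissible with $N=3$, by \eqref{cyc} and Lemma \ref{order}. Its symbols are related to the product by
\begin{equation}\label{c12}
\big(w_3,(w_2e^{z_2x})*(w_1e^{z_1x})\big)=c_{12}\,e^{(z_1+z_2)x}.
\end{equation}
Let $w_2,w_3\in V_0$. If $w_1\in V_0$, then at $z_3=0$ we have $c_{12}=z_2^k(w_1,(\partial_{w_3}h)w_2)$, which is zero because the rank of $h$ is constant. The same applies to $c_{13}$ and $c_{23}$, so all symbols vanish by Lemma \ref{poly}(1). If $w_1\in V_+$, the second equation \eqref{sym} for $h^{-1}w_1,w_2,w_3$ gives $c_{23}=0$. So Lemma \ref{poly}(2) applies with $(\lambda_a)=(1,0,0)$, and
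$$
c_{12}=\gamma z_1^{k-1}z_2,\qquad c_{13}=\gamma z_1^{k-1}z_3 .
$$
This gives the symmetry in the second statement. In both cases $c_{23}=0$, which is the first statement.

Now let $w_2\in V_0$ and $w_1,w_3\in V_+$. The second equation \eqref{sym} for $w_1,w_2,h^{-1}w_3$ shows that $z_1^k$ divides $c_{12}$. So $c_{12}$ has no term $z_1^{k-1}z_2$.
\end{proof}

\begin{Lemma}\label{uniq}
Let $D+\bar\B$ be another Hamiltonian operator \eqref{sp} with the same $k$ and $h(u)$. If the products $*$ and $\bar*$ agree on $\g(u)$ for all $u$, then $\bar\B=\B$.
\end{Lemma}
\begin{proof}
Let $I$ be the ideal generated by $u_x,u_{xx},\dots$. Its powers are preserved by $D$, and on $I^m/I^{m+1}$ the operator $D$ treats functions of $u$ as constants. The coefficients of $\bar\B-\B$ lie in $I$. Suppose that they all lie in $I^m$, but not all in $I^{m+1}$. Let $\Cc$ be the part of $\bar\B-\B$ of ordinary degree $m$ in $u_x,u_{xx},\dots$, with coefficients frozen at a point $u$ where it is non-zero.

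The operator $\Cc$ is admissible. For the first condition, subtract the identities \eqref{jac} for $\B$ and $\bar\B$, reduce modulo $I^m$, and use $\B\equiv hD^k \bmod I$. For the second, construct $\bar S$ from the same $S_0$. Then $\bar S\equiv S\bmod I^m$, $S\equiv S_0\bmod I$ and $\bar L_\xi\equiv L_\xi\bmod I^{m-1}$. Hence
$$
\bar S^{-1}\bar L_\xi\bar S-S^{-1}L_\xi S\equiv S_0^{-1}(\bar L_\xi-L_\xi)S_0 \mod I^m,
$$
and Lemma \ref{order} applies to both terms on the left.

Choose a basis $e_i$ of $V\otimes\mathbb C$, adapted to $V_+\oplus V_0$, in which $h$ is upper triangular. Among the collections $w_a=e_{i_a}$, $a=1,\dots,N=m+2$, for which some symbol of $\Cc$ is non-zero, take one with minimal $\sum i_a$. On these symbols $h_a$ acts as the corresponding diagonal entry $\lambda_a$, so we are in the setting of Lemma \ref{poly}. Since $\Cc$ contains only differentiated variables, $c_{ab}$ is divisible by $z_d$ for $d\ne a,b$. This excludes cases 1 and 2 of that lemma. Case 3 is excluded for $N\ge4$.

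Let $N=3$ and $z_a+\lambda_az_a^k=0$ for all $a$. Solving a triangular system of linear equations, we find $\xi_a\in\g(u)\otimes\mathbb C$ which differs from $e_{i_a}e^{z_ax}$ by a function with values in the span of the $e_j$, $j<i_a$. By minimality and \eqref{c12},
$$
0=(e_{i_3},\,\xi_2\,\bar*\,\xi_1-\xi_2*\xi_1)=c_{12}(z)\,e^{(z_1+z_2)x},
$$
and similarly for $c_{13}$ and $c_{23}$. So case 3 is excluded as well, a contradiction.
\end{proof}

\textbf{Step 4: Construction of the slice.} For $v\in V$ let $s(v)\in\mathfrak e(u)$ be the unique solution of
$$
Ps(v)=v,\qquad s(v)=xv_0+O(x^k).
$$
It has weight $0$. Put $\theta(v)=Ds(v)\in\g_1(u)$. Then $\theta(v)=v_0+\frac{x^{k-1}}{(k-1)!}h^{-1}v_++O(x^k)$, and \eqref{form} gives
\begin{equation}\label{ev}
\la\theta(v),\eta\ra=(v,\eta(0)),\qquad\eta\in\g(u).
\end{equation}
So the orthogonal complement of $\theta(V)$ in $\g_1(u)$ is $U=\{\nu\in\g_1(u):\nu(0)=0\}=\theta(V_+)$. By Lemma \ref{alg}, the formula $\nabla_v\eta=[s(v),\eta]$ defines a connection on $\g(\cdot)$ which preserves the bracket, the form and the weights.

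Let $\nu=x^{k-1}y+O(x^k)$, $y\in V_+$, be a section of $U$. Since $\nu(0)=0$ for all $u$, we get
\begin{equation}\label{second}
\la\theta(w),\nabla_v\nu\ra=\big(w,(s(v)*\nu)(0)\big)=\big(w,(xv_0)*(x^{k-1}y)\big).
\end{equation}
By Lemma \ref{prod}, this is symmetric in $v,w\in V$ and vanishes for $w\in V_+$.

For constant vector fields $v,w$ consider the section $\chi=[s(v),s(w)]$ of $\g_0(\cdot)$. The curvature of $\nabla$ is $\ad\chi$, and
$$
D\chi=\nabla_v\theta(w)-\nabla_w\theta(v).
$$
We claim that $\chi=0$. By Lemma \ref{prod}(1), $\chi(0)=0$. Differentiating $\la\theta(w),\nu\ra=0$ and using the symmetry of \eqref{second}, we get $D\chi\perp U$. By \eqref{ev} this means $\chi_x(0)\perp V_+$. But $\chi_x$ takes values in $V_+$, so $\chi_x(0)=0$. As $\chi$ has weight $0$, it follows that $\chi=O(x^k)$, and so $\chi=0$.

Thus $\nabla$ is flat, and parallel transport identifies all $\g(u)$ with $\g=\g(\p)$. In this trivialization $\theta$ is a closed form. So $\theta=\ddd\Phi$ for an immersion $\Phi$ of the ball into $\g_1$ with $\Phi(\p)=0$. Let $\Sigma$ be the image of a small neighbourhood of $\p$, and let $J_0$ be the operator $-D$ on $\g(\p)$. From $\nabla_v(D\eta)-D\nabla_v\eta=-[\theta(v),\eta]$ we see that $-D$ on $\g(u)$ becomes $J_0+\ad\Phi(u)$.

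The submanifold $\Sigma$ is a null slice. Indeed, $\ker D$ consists of the constant functions, and on them \eqref{form} equals $g$. By \eqref{ev}, $\ker D$ is paired non-degenerately with $T\Sigma=\theta(V)$. Since $\im D=(\ker D)^\perp$, these two facts give (S1). The vanishing of \eqref{second} for $w\in V_+$ says that $\nabla_v\nu\perp U$, which is (S2).

\medskip
\textbf{Step 5: Comparison of $\Ph$ with $\Ph_\Sigma$.} We first compute at a constant loop of an arbitrary null slice, parametrized by a map $\Phi$ from flat coordinates of its metric. By Lemma \ref{lift}, the solutions of $\Ph_\Sigma\eta=0$ are the restrictions to $T\Sigma$ of the functions $\hat\eta=e^{-xJ}a$, $a\in\g$. Let $\eta$ be such a solution, and let $\Ph_\Sigma\xi=v$ be constant. Vary the identity $(\eta,\Ph_\Sigma\xi)=\la\hat\eta,(D+J)\hat\xi\ra$ in a compactly supported direction $w$, and integrate. The variation of $\hat\xi$ drops out, because $(D+J)\hat\eta=0$. The term with the variation of $\hat\eta$ is found from $\la\hat\eta,\partial_v\Phi\ra=(\eta,v)$. So the product $\bar*$ of $\Ph_\Sigma$ satisfies
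\begin{equation}\label{mp}
(w,\xi\,\bar*\,\eta)=\la[\hat\xi,\hat\eta],\partial_w\Phi\ra-\la\hat\eta,\partial_v\partial_w\Phi\ra .
\end{equation}

Now take the slice of Step 4. There $\iota\xi$ is the constant function $\xi$, so the metric of $\Ph_\Sigma$ is $g$, and $\Ph_\Sigma=D+\bar\B$. The operator $e^{-xJ}$ shifts the argument of $a\in\g(u)$ by $x$. By \eqref{ev}, the restriction of $e^{-xJ}a$ to $T\Sigma$ is therefore $a(x)$. Hence the kernel of $D+\bar hD^k$ is $\g(u)$, and \eqref{mp} with $v=0$ shows that $\bar*=*$ on it.

For $\eta\in\g(u)$ the vector $\eta^{(k)}(0)=-h^{-1}\eta_x(0)$ runs over $V_+$, so $\bar h=h$ on $V_+$. Both operators have rank $\dim U=\dim V_+$, so both have image $V_+$ and kernel $V_0$. Thus $\bar h=h$, and Lemma \ref{uniq} gives $\Ph=\Ph_\Sigma$.

It remains to prove uniqueness. Let $\Ph=\Ph_\Sigma$ for some graded triple, some null slice and a parametrization $\Phi$. Let $E_u:\g\to\g(u)$ send $a$ to the restriction of $e^{-xJ}a$. This is a bijection which preserves the weights and takes $-J$ to $D$. It preserves the bracket by \eqref{mp}. It preserves the form, since $D\la\hat\eta,\hat\zeta\ra=(P\eta,\zeta)+(\eta,P\zeta)$ for all $\eta,\zeta$, and this property characterizes \eqref{form}. By \eqref{ev}, $E_u(\partial_v\Phi)=\theta(v)$, so the lift of $s(v)$ is $\hat s=\int_0^xe^{-tJ}\partial_v\Phi\,\ddd t$.

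For $\eta=E_ua$ with fixed $a$, formula \eqref{mp} shows that $\nabla_v\eta$ is the restriction of $[\hat s,\hat\eta]+\partial_v\hat\eta$. This function is killed by $D+J$ and vanishes at $x=0$, so it is zero. Hence $E_u$ is a parallel trivialization, and $E_\p$ maps the given triple and slice onto those of Step 4. The theorem is proved.

\section{Proof of Theorem \ref{t3} and Corollary \ref{cor1}}\label{proof3}

For $k=2,3$ the theorem follows from Theorem \ref{t2} and Propositions \ref{p2} and \ref{p3}.

Let $k\ge4$. By Theorem \ref{t2}, a Hamiltonian operator \eqref{sp} has the form $\Ph_\Sigma$. The algebra $\g$ is solvable and reductive by Propositions \ref{p1} and \ref{p2}. So it is abelian, and $J_u=J_0$. We have $\g_1=\mathfrak h\oplus\mathfrak m_1$, where $\mathfrak h=\ker J_0$ is positive definite and $\mathfrak m_1=\g_1\cap\im J_0$ is negative definite. Choose a basis $\epsilon_1,\dots,\epsilon_r$ of $\mathfrak m_1$ with $\la\epsilon_a,\epsilon_b\ra=-\delta_{ab}$.

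Condition (S1) says that $\Sigma$ is locally a graph $\{u+\sum\phi^a(u)\epsilon_a:\ u\in\mathfrak h\}$. Its normal spaces are spanned by the vectors $\mathbf n_a+\epsilon_a$, where $\mathbf n_a=\operatorname{grad}\phi^a$. So (S2) is equivalent to
\begin{equation}\label{fn}
(\mathbf n_a,\mathbf n_b)=\delta_{ab},\qquad(\ddd\mathbf n_a,\mathbf n_b)=0 .
\end{equation}
These equations show that $\Gamma=\{\phi=0\}$ has flat normal bundle, with frame $\mathbf n_a$. Since the Hessian of $\phi^a$ is symmetric, they also show that $\mathbf n_a$ is constant along each $\mathbf n_b$. So $\mathbf n_a$ is the extension of this frame described in Section \ref{main}. Conversely, given $\Gamma$ with such a frame, define $\phi^a$ by $\phi^a(y+\sum t^b\mathbf n_b(y))=t^a$ for $y\in\Gamma$. As the $\ddd\mathbf n_b$ are tangent to $\Gamma$, we get $\operatorname{grad}\phi^a=\mathbf n_a(y)$, and \eqref{fn} holds.

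Let us write \eqref{model} in the coordinates $u\in\mathfrak h$. For $\xi\in\mathfrak h$ we have $\iota\xi=\xi$ and $(\pi-1)\xi=\sum_b(\mathbf n_b,\xi)\epsilon_b$. So the first term is $D$. On $\im J_0$ the map $K$ equals $-J_0^{-1}$ modulo $\mathfrak h$. Hence $(KD)^{k-1}\iota\xi$ is the normal vector whose $\mathfrak m_1$-component is $(-1)^kJ_0^{1-k}D^{k-2}\sum_b(\mathbf n_b,D\xi)\epsilon_b$. This gives \eqref{flat}, where $c$ is the matrix of $(-1)^kJ_0^{1-k}$ on $\mathfrak m_1$. Since $J_0$ is skew-symmetric, $c^T=(-1)^{k-1}c$.

Every such non-degenerate $c$ occurs. Indeed, apply what we have proved to the constant operator $D+cD^k$ with $r$ components. In a suitable basis $\epsilon_a$ its triple has the matrix $c$. Replacing the summand $\mathfrak h$ of this triple by $\R^n$ and using Theorem \ref{t1}, we see that all operators \eqref{flat} are Hamiltonian. The theorem is proved.

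If $h(\p)=0$, then $U=0$, and the second term of \eqref{model} vanishes. If $k\ge4$ and $\det h(\p)\ne0$, then $r=n$, so $\Gamma$ is a point and the $\mathbf n_a$ are constant. This proves the corollary.

\section{Proof of Theorem \ref{t4}}\label{proof4}

We identify vectors and covectors by $g$ and start from the constant operator $D+hD^k$.

\textbf{Statement 1.} Take $e\in\ker h$ with $e\ne0$ and $(e,e)=0$, and put $y=(e,u)$. The substitution $u\mapsto u+y_x^{k-1}e/(k-1)$ preserves $y$, so it is invertible. It transforms $D+hD^k$ into the Hamiltonian operator $D+\B$, where
$$
\B=hD^k+e\,\Cc\,(e,\cdot),\qquad \Cc=y_x^{k-2}D^2-D^2\circ y_x^{k-2}.
$$
For $k\ge3$ the operator $\Cc$ is non-zero, of degree $k$ and of order one. So the top coefficient of $\B$ is $h$.

If $e\in\im h$, then $g$ is degenerate on $\ker h$, and $D+\B$ is not of the form $\Ph_\Sigma$ by Theorem \ref{t1}. Let $e\notin\im h$. Fix a curve $u(x)$ through $\p$ with $y_xy_{xx}\ne0$ at $x=0$, and replace all coefficients by their Taylor series. Over the skew field of pseudo-differential operators with coefficients in $\R((x))$, the matrix $\B$ has rank $\operatorname{rank}h+1$. The second term of \eqref{model} factors through the bundle $U$, so its rank is at most $\operatorname{rank}h$. Again $D+\B$ is not of the form $\Ph_\Sigma$.

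\textbf{Statement 2.} The product $*$ of a constant operator is zero. So the triple of $D+hD^k$ is abelian, and $\Sigma$ is a linear subspace by Remark \ref{r1}. Since $g$ is indefinite, $\ker J_0$ contains an isotropic vector $e\ne0$. Keep the form, the weights, $J_0$ and $\Sigma$, and introduce the bracket
$$
[a,b]=\la e,a\ra J_0b-\la e,b\ra J_0a+\la J_0a,b\ra e .
$$
This is a double extension in the sense of \cite{mr}. The Jacobi identity follows from $\la e,e\ra=0$, $J_0e=0$ and the symmetry of $J_0^2$. The bracket respects the weights, the form is invariant, and $J_0$ is a derivation.

Condition (S2) is unchanged, and so is (S1) at the origin. The operator $J_u$ maps $\g_1$, of dimension $2n$, to $\g_2$, of dimension $n$. So $\dim\ker J_u\ge n=\dim\ker J_0$, the rank of $J_u$ is constant near the origin, and (S1) persists. The new operator $\Ph_\Sigma$ has the given $g$ and $h$ at the origin, and its Lie algebra is not abelian. By the uniqueness in Theorem \ref{t2}, it is not constant in any coordinates. The theorem is proved.

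\section{Appendix: some facts about graded triples}

Throughout this section $\g$ is a graded triple which admits a null slice. We write $\mathfrak h=\ker J_0$ and $\mathfrak m=\im J_0$, so that $\g=\mathfrak h\oplus\mathfrak m$ and $\mathfrak h\subset\g_1$. The radical $\mathfrak r$ of $\g$ is preserved by $J_0$. It is also graded, because over $\mathbb C$ the grading is given by an automorphism.

\begin{Proposition}\label{p1}
If $k\ge4$, then $\g$ is solvable.
\end{Proposition}
\begin{proof}
On the semisimple algebra $\mathfrak s=\g/\mathfrak r$ the derivation $J_0$ is inner, $J_0=\ad a$. Its kernel there lies in $\mathfrak s_1$ and is complementary to its image. The Killing form pairs $\mathfrak s_j$ with $\mathfrak s_{-j}$. It vanishes on $\mathfrak s_1$, because $k-1$ does not divide $2$. So $\ker\ad a$ lies in its own Killing-orthogonal complement, which is $\im\ad a$. Hence $\ker\ad a=0$. This forces $a=0$, and then $\mathfrak s=0$.
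\end{proof}

\begin{Proposition}\label{p2}
If the form is positive definite on $\mathfrak h$, then it is negative definite on $\mathfrak m_1$, and $\g$ is reductive.
\end{Proposition}
\begin{proof}
We have $\g_1=\mathfrak h\oplus U_0$, the space $U_0$ is isotropic, and $U_0\cap\mathfrak m=0$. So for a non-zero $y\in\mathfrak m_1$ there is a non-zero $b\in\mathfrak h$ with $y+b\in U_0$. Then $\la y,y\ra=-\la b,b\ra<0$.

A graded $J_0$-invariant subspace is the sum of its intersections with $\mathfrak h$ and the $\mathfrak m_j$, and $J_0$ maps $\mathfrak m_j$ isomorphically onto $\mathfrak m_{j+1}$. So, if this subspace is non-zero, it meets $\mathfrak h$ or $\mathfrak m_1$ non-trivially and is not isotropic. Applying this to $\mathfrak r\cap\mathfrak r^\perp$, we get a direct sum of ideals $\g=\mathfrak r\oplus\mathfrak r^\perp$. The centre $\mathfrak z$ of $\mathfrak r$ is the orthogonal complement of $[\mathfrak r,\mathfrak r]$ in $\mathfrak r$. The same argument gives $\mathfrak r=\mathfrak z\oplus[\mathfrak r,\mathfrak r]$. So $[\mathfrak r,\mathfrak r]$ is perfect and solvable, hence zero.
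\end{proof}

\begin{Proposition}\label{p3}
If $k=2$ or $3$ and the form is positive definite on $\mathfrak h$, then every simple ideal $\mathfrak s$ of $\g$ is isomorphic to $\mathfrak{sl}_2(\R)$.
\end{Proposition}
\begin{proof}
By Step 5 of Section \ref{proof2}, we may identify $\mathfrak h$ with the constant functions in $\g(\p)$, so $\mathfrak h$ is abelian. On $\mathfrak s$ we have $J_0=\ad a$. Its generalized kernel $\mathfrak t=\mathfrak h\cap\mathfrak s$ is abelian, and hence is a Cartan subalgebra. If $\mathfrak s$ had a complex structure, we would have $\la ib,ib\ra=-\la b,b\ra$ on $\mathfrak t$, which contradicts definiteness. So $\mathfrak s\otimes\mathbb C$ is simple, and on $\mathfrak s$ our form is a non-zero multiple of the Killing form $\kappa$. By Proposition \ref{p2}, $\kappa$ is definite on $\mathfrak t$ and on $\mathfrak s\cap\mathfrak m_1$, with opposite signs.

We may assume that $\kappa$ is negative on $\mathfrak t$. For $k=2$ this is automatic: $\ad a$ is skew-symmetric on the definite space $\mathfrak s\cap\mathfrak m$, so $\kappa(a,a)<0$. For $k=3$ the ideal $\mathfrak s$ is graded, since the grading involution preserves $\mathfrak t$. If necessary, we replace $\mathfrak s$ and $a$ by $\mathfrak s_0\oplus i\mathfrak s_1$ and $ia$.

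Every Cartan subalgebra is stable under some Cartan involution \cite[Chapter VI]{knapp}. So $\mathfrak t\subset\mathfrak k$ for a Cartan decomposition $\mathfrak s=\mathfrak k\oplus\mathfrak p$, and the eigenvalues of $\ad a$ are imaginary. Then $\kappa$ is positive on all of $\mathfrak s\cap\mathfrak m$. For $k=2$ we know this already, and for $k=3$ it follows from $\mathfrak s_0=[a,\mathfrak s\cap\mathfrak m_1]$ and $\kappa([a,y],[a,y])=-\kappa(y,(\ad a)^2y)$. Hence $\mathfrak k=\mathfrak t$ and $[\mathfrak p,\mathfrak p]\subset\mathfrak t$. So no sum of two roots is a root, and the root system is $A_1$. The Killing form of the original ideal is indefinite, so this ideal is $\mathfrak{sl}_2(\R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bn} A.\,A. Balinskii, S.\,P. Novikov, Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras, Soviet Math. Dokl. 32 (1985), 228--231.

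\bibitem{bkm} A.\,V. Bolsinov, A.\,Yu. Konyaev, V.\,S. Matveev, Applications of Nijenhuis geometry III: Frobenius pencils and compatible non-homogeneous Poisson structures, arXiv:2112.09471.

\bibitem{cc} G. Carlet, M. Casati, On the structure of homogeneous local Poisson brackets, arXiv:2505.01138.

\bibitem{cv} M. Casati, R. Vitolo, Doyle--Pot\"emin canonical form of homogeneous Hamiltonian operators, arXiv:2612.04213.

\bibitem{dskv} A. De Sole, V.\,G. Kac, D. Valeri, Dirac reduction for Poisson vertex algebras, arXiv:1306.6589.

\bibitem{dorf} I. Dorfman, Dirac Structures and Integrability of Nonlinear Evolution Equations, Wiley, 1993.

\bibitem{ds} V.\,G. Drinfeld, V.\,V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem{dn} B.\,A. Dubrovin, S.\,P. Novikov, Hamiltonian formalism of one-dimensional systems of the hydrodynamic type and the Bogolyubov--Whitham averaging method, Soviet Math. Dokl. 27 (1983), 665--669.

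\bibitem{fer} E.\,V. Ferapontov, Differential geometry of nonlocal Hamiltonian operators of hydrodynamic type, Funct. Anal. Appl. 25 (1991), 195--204.

\bibitem{gd} I.\,M. Gelfand, L.\,A. Dikii, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, Russian Math. Surveys 30:5 (1975), 77--113.

\bibitem{knapp} A.\,W. Knapp, Lie Groups Beyond an Introduction, 2nd ed., Birkh\"auser, 2002.

\bibitem{kon} A.\,Yu. Konyaev, Geometry of inhomogeneous Poisson brackets, multicomponent Harry Dym hierarchies and multicomponent Hunter--Saxton equations, arXiv:2112.05635.

\bibitem{lov1} P. Lorenzoni, S. Opanasenko, R. Vitolo, Compatible pairs of Hamiltonian operators of the first and third orders, arXiv:2602.14739.

\bibitem{lov2} P. Lorenzoni, S. Opanasenko, R. Vitolo, Hamiltonian operators of the first and higher orders: compatibility and reciprocal invariance, arXiv:2612.29030.

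\bibitem{lsv} P. Lorenzoni, A. Savoldi, R. Vitolo, Bi-Hamiltonian structures of KdV type, arXiv:1607.07020.

\bibitem{lv} P. Lorenzoni, R. Vitolo, Bi-Hamiltonian structures of KdV type, cyclic Frobenius algebrae and Monge metrics, arXiv:2311.13932.

\bibitem{mr} A. Medina, Ph. Revoy, Alg\`ebres de Lie et produit scalaire invariant, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 553--561.

\bibitem{msy} A.\,V. Mikhailov, A.\,B. Shabat, R.\,I. Yamilov, The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems, Russian Math. Surveys 42:4 (1987), 1--63.

\bibitem{olver} P.\,J. Olver, Applications of Lie Groups to Differential Equations, 2nd ed., Springer, 1993.

\bibitem{str} I.\,A.\,B. Strachan, B.\,M. Szablikowski, Novikov algebras and a classification of multicomponent Camassa--Holm equations, Stud. Appl. Math. 133 (2014), 84--117.

\end{thebibliography}

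\end{document}
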